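# A short proof of the Kim–Moon–Park complement to Green's $\mathcal K_{p,1}$ theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Moon and Park classified the projective varieties of codimension $e$ that have $\beta_{e-1,1}\ne0$ but are not divisors on a variety of minimal degree. We give a short proof that assumes neither Green's $\mathcal K_{p,1}$ theorem nor the Brodmann–Schenzel theory of varieties of almost minimal degree. The part of Green's theorem that is needed is proved directly, from the fact that a quadratic polynomial with three roots is zero.

## 1. Introduction

We work over an algebraically closed field $\mathbb K$ of characteristic $0$. Varieties are reduced and irreducible, and a cone may have empty vertex.

Throughout, $X\subset\mathbb P^{n+e}$ is a nondegenerate variety of dimension $n\ge1$, codimension $e\ge2$ and degree $d$. Its hyperplane class is $H$, and its ideal in the polynomial ring $R$ is $I$. Put
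$$\beta_{p,1}(X)=\dim\operatorname{Tor}^R_p(R/I,\mathbb K)_{p+1}.$$
Let $\mu(X)$ be the number of $(n+1)$-dimensional varieties of minimal degree, that is, of degree $e$, that contain $X$.

We call $X$ a *del Pezzo manifold* if it is smooth and arithmetically Cohen–Macaulay (ACM) with $d=e+2$. Equivalently, $X$ is smooth and linearly normal with $-K_X=(n-1)H$; see [Fu, §6]. The Picard number is written $\rho$.

**Theorem** (Kim–Moon–Park [KMP, Theorem 1.3]). *The following are equivalent.*

**(i)** *$\beta_{e-1,1}(X)\neq0$ and $\mu(X)=0$.*

**(ii)** *$X$ is a cone over one of the following:*

- *$\nu_3(\mathbb P^2)\subset\mathbb P^9$;*
- *$\nu_2(\mathbb P^3)\subset\mathbb P^9$;*
- *the inner projection $\mathrm{Bl}_p\mathbb P^3\subset\mathbb P^8$ of $\nu_2(\mathbb P^3)$;*
- *$\mathbb P^2\times\mathbb P^2\subset\mathbb P^8$ or a smooth hyperplane section of it;*
- *a quintic del Pezzo manifold $\mathbb G(1,4)\cap\mathbb P^{k+3}$ of dimension $k$, with $3\le k\le6$.*

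**(iii)** *$X$ is a cone over a del Pezzo manifold $X_0$ of degree at least $5$ with $\rho(X_0)\le\dim X_0-1$.*

In (iii) we have spelled out two conventions implicit in the proof in [KMP]: the degree is at least $5$, and the dimension is that of the base $X_0$. Both are necessary. Without them, a smooth intersection of two quadrics in $\mathbb P^5$ and a cone over an elliptic normal quintic would be counterexamples.

### Previous work

Green [Gr, Theorem 3.c.1] proved that $\beta_{e-1,1}(X)\ne0$ and $d\ge e+3$ imply $\mu(X)>0$; see also Nagel–Pitteloud [NP]. Green also pointed out the exception $\nu_3(\mathbb P^2)$. Brodmann and Schenzel [BS1, BS2] treated the non-ACM varieties with $d=e+2$. Related results on extremal linear syzygies are in [HK] and [Ki].

The only earlier proof of the Theorem that I know is the one in [KMP]. It uses the theorems of Green and Brodmann–Schenzel, Hoa's Betti numbers [Ho], a theorem of Park [Pa], and the classifications (M) and (F) stated below. It shows that a variety of minimal degree containing a del Pezzo manifold as a divisor is a smooth scroll, and computes the class of that divisor. It then derives three numerical obstructions and gives a separate argument for the flag threefold. The surfaces are handled by explicit matrices. That analysis also gives exact values of $\mu$, which are not part of the Theorem.

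### What is new

The contribution is a simpler proof with fewer prerequisites. It has three steps.

1. For $d\ge e+3$, we parametrize the required $(n+1)$-fold directly from a syzygy. No Castelnuovo lemma and no theory of syzygy schemes is used.
2. For $d\le e+2$, we prove smoothness first. The Brodmann–Schenzel theory is then replaced by deleting two columns of a matrix.
3. For del Pezzo manifolds, one test on decompositions $H=A+B$ decides every case. We never need the singularities or the type of a scroll, or the class of $X$ on it.

Several devices are borrowed. Reading quadrics off a syzygy, with points of $X$ as coordinate points, comes from Green's Strong Castelnuovo Lemma [Gr, §3.c] and Ehbauer's projection of syzygies [Eh]. The resulting quadrics resemble Petri's. The cone from a singular point is used in [KMP, Proposition 2.2], and induction on hyperplane sections is Fujita's method. The passage between scrolls and decompositions of $H$ is classical [EH], and its relevance to del Pezzo surfaces is noted in [KMP, §3 and Remark 5.5].

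## 2. Quoted results and a reduction

We use two classical classifications, both also used in [KMP].

**(M) Del Pezzo–Bertini** ([EH]; [Ei, §§6B, A2H]). A nondegenerate variety of codimension $c$ has degree at least $c+1$. For $c\ge2$, those of degree $c+1$ are exactly the rank-one loci of the following matrices of linear forms:

- a *1-generic* $2\times(c+1)$ matrix, meaning that every nontrivial combination of the two rows has linearly independent entries;
- when $c=3$, a symmetric $3\times3$ matrix with six independent entries.

These are the rational normal scrolls and the cones over the Veronese surface. By the degree bound, $\mu(X)>0$ as soon as $X$ lies on an $(n+1)$-fold of degree at most $e$.

**(F) Del Pezzo–Fujita** ([dP]; [Fu, §8, especially (8.11)]; see also [KP, Theorem 1.2]). The del Pezzo manifolds with $e\ge3$ are the varieties listed in (ii), together with:

- the elliptic normal curves of degree at least $5$;
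- the anticanonical models of $\mathbb P^1\times\mathbb P^1$ and of $\mathbb P^2$ blown up in one to four general points;
- the Segre variety $\mathbb P^1\times\mathbb P^1\times\mathbb P^1\subset\mathbb P^7$.

Everything else we use is textbook material, including the following two facts.

**(G) General position** [ACGH, III.1]. The $e$-planes in a dense open subset of the Grassmannian meet $X$ in $d$ distinct points, any $e+1$ of which are linearly independent. We call these planes *good*.

**(P) Projection** [Mu, §5A]. If $X$ is not a cone with vertex $p\in X$, the join of $p$ and $X$ has dimension $n+1$ and degree at most $d-\operatorname{mult}_pX$. The multiplicity is $1$ only at smooth points.

**Lemma 1.** *Condition (i) implies $e\ge3$. If $X$ is a cone over $X_0$, then (i) holds for $X$ if and only if it holds for $X_0$.*

*Proof.* For $e=2$, both $\beta_{1,1}(X)\ne0$ and $\mu(X)>0$ say that $X$ lies on a quadric.

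A cone and its base have the same equations, hence the same Betti numbers. Taking cones shows that $\mu(X_0)>0$ implies $\mu(X)>0$. For the converse, intersect with a general linear space complementary to the vertex and apply Bertini's theorem. ∎

## 3. Degree at least $e+3$

**Proposition 2** (Green). *If $e\ge3$, $d\ge e+3$ and $\beta_{e-1,1}(X)\ne0$, then $\mu(X)>0$.*

*Proof.* Let $\widehat X\subset U=\mathbb K^{n+e+1}$ be the affine cone over $X$.

**Step 1: quadrics from the syzygy.** Since $I_1=0$, the Koszul complex gives
$$\operatorname{Tor}_{e-1}(R/I,\mathbb K)_e=\operatorname{Tor}_{e-2}(I,\mathbb K)_e=\ker\Big(I_2\otimes\textstyle\bigwedge^{e-2}U^*\to I_3\otimes\bigwedge^{e-3}U^*\Big).$$
A nonzero element of this kernel is a multilinear form $\eta(a,b;v_1,\dots,v_{e-2})$ on $U$, symmetric in $a,b$ and alternating in the $v_k$, such that
$$\eta(p,p;\dots)=0\quad(p\in\widehat X),\qquad \eta(a,a;a,\dots)=0\quad(a\in U).$$
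Polarizing the second identity gives $2\eta(a,b;a,\dots)+\eta(a,a;b,\dots)=0$. Hence
$$\eta(p,b;p,\dots)=0\qquad(p\in\widehat X,\ b\in U).\tag{1}$$

Choose general $p_0,\dots,p_e\in\widehat X$. They span a good plane, because this is an open condition and every good plane is spanned by points of $X$. Take coordinates $x_1,\dots,x_e$ and $u=(u_0,\dots,u_n)$ on $U$ in which $p_1,\dots,p_e$ are the first $e$ basis vectors. For $1\le i<j\le e$, define a quadric in $I$ by
$$Q_{ij}(a)=\eta(a,a;p_1,\dots,\widehat{p_i},\dots,\widehat{p_j},\dots,p_e).$$

By (1), $Q_{ij}$ does not involve $x_k$ for $k\ne i,j$. It has no term $x_i^2$ or $x_j^2$, since it vanishes at $p_i$ and $p_j$. Its coefficient of $x_ix_j$ is $2\eta(p_i,p_j;\dots)$. This is nonzero for general points, because $\eta\ne0$ is multilinear and $\widehat X$ is irreducible and spans $U$. After scaling,
$$Q_{ij}=x_ix_j+\ell_{ij}(u)\,x_i+\ell'_{ij}(u)\,x_j+q_{ij}(u).\tag{2}$$

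**Step 2: an $(n+1)$-fold containing $X$.** For $j\ge2$ write $Q_{1j}=D_jx_j-N_j$. Here $D_j,N_j\in\mathbb K[x_1,u]$ have degree at most $1$ in $x_1$, and $D_j$ is a nonzero linear form. Let $Y\subset\mathbb P^{n+e}$ be the closure of the graph
$$x_j=N_j(x_1,u)/D_j(x_1,u),\qquad j=2,\dots,e.$$
It is a variety of dimension $n+1$ on which every $Q_{1j}$ vanishes. It contains $X$, since no $D_j$ vanishes identically on the nondegenerate variety $X$.

**Step 3: every $Q_{ij}$ vanishes on $Y$.** For $2\le i<j$, substitute the parametrization into (2) and clear denominators. This gives
$$G=N_iN_j+\ell_{ij}N_iD_j+\ell'_{ij}D_iN_j+q_{ij}D_iD_j\in\mathbb K[x_1,u].$$
The polynomial $G$ has degree at most $2$ in $x_1$. It vanishes on $\widehat X$, where it equals $D_iD_jQ_{ij}$. We must show that $G=0$.

The $e$-planes through $p_1,\dots,p_e$ are the planes $\Lambda_c=\{u\in\mathbb Kc\}$ with $0\ne c\in\mathbb K^{n+1}$. One of them is good, so $\Lambda_c$ is good for general $c$. Consider the $d-e\ge3$ points of $X\cap\Lambda_c$ other than $p_1,\dots,p_e$. By (G) they lie outside the span of $p_1,\dots,p_e$, so we may scale them to have $u=c$.

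Their $x_1$-coordinates are then distinct. Otherwise two of them would differ by a combination of $p_2,\dots,p_e$, giving $e+1$ dependent points. Thus $G(x_1,c)$ has three roots for general $c$, and $G=0$.

**Step 4: the degree of $Y$.** By (2), a monomial divisible by some $x_ix_j$ with $i\ne j$ equals, on $Y$, a combination of monomials of smaller total degree in $x$. So the homogeneous coordinate ring of $Y$ is spanned by the images of the $e$ rings $\mathbb K[x_i,u]$. Its part of degree $m$ therefore has dimension at most $e\binom{m+n+1}{n+1}$. Hence $\deg Y\le e$. ∎

## 4. Degree at most $e+2$

**Proposition 3.** *Suppose that $e\ge3$, $d\le e+2$, $\mu(X)=0$, and $X$ is not a cone with nonempty vertex. Then $X$ is a del Pezzo manifold.*

*Proof.* Since $\mu(X)=0$, (P) gives $d-\operatorname{mult}_pX\ge e+1$ for every $p\in X$. So $d=e+2$ and $X$ is smooth.

Let $X=X_n\supset\dots\supset X_1=C$ be successive general hyperplane sections. The smooth curve $C$ spans $\mathbb P^{d-1}$, so $h^0(C,H)\ge d$. By Clifford's theorem $H|_C$ is nonspecial. Thus $h^0(C,H)=d+1-g$, and the genus $g$ of $C$ is $0$ or $1$.

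Suppose $g=0$. For $k\ge2$, Kodaira vanishing and the sequence
$$0\to\mathcal O_{X_k}(-1)\to\mathcal O_{X_k}\to\mathcal O_{X_{k-1}}\to0$$
show inductively that $H^1(\mathcal O_{X_k})=0$. Twisting by $H$ gives $h^0(X_k,H)=h^0(X_{k-1},H)+1$, so $h^0(X,H)=n+e+2$. Hence $|H|$ embeds $X$ as a variety of minimal degree and codimension $e+1\ge4$.

By (M), there is a 1-generic $2\times(e+2)$ matrix with entries in $H^0(X,H)$ that has rank one on $X$. The subspace $R_1\subset H^0(X,H)$ has codimension one. Requiring both entries of a combination of columns to lie in $R_1$ therefore imposes at most two linear conditions. After column operations, we may delete two columns and obtain a 1-generic $2\times e$ matrix with entries in $R_1$. By (M), its rank-one locus is an $(n+1)$-fold of minimal degree containing $X$. This contradicts $\mu(X)=0$.

So $C$ is an elliptic normal curve, and in particular is ACM. This property ascends from $X_{k-1}$ to $X_k$ through the sequences
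$$0\to\mathcal I_{X_k}(m-1)\to\mathcal I_{X_k}(m)\to\mathcal I_{X_{k-1}}(m)\to0,$$
where each ideal sheaf is taken in the span of its variety. Indeed, $H^1(\mathcal I_{X_k}(m))=0$ by ascending induction on $m$, and $H^i(\mathcal I_{X_k}(m))=0$ for $2\le i\le k$ by descending induction on $m$. Thus $X$ is ACM. ∎

## 5. Del Pezzo manifolds

A *splitting* is a decomposition $H=A+B$ in $\operatorname{Pic}X$ with $h^0(A)\ge2$ and $h^0(B)\ge2$.

**Lemma 4.** *Let $X$ be smooth and linearly normal, with $e\ge3$.*

(a) *If there is a splitting with $h^0(B)\ge e$, then $\mu(X)>0$.*

(b) *If $\mu(X)>0$, there is a splitting such that either $h^0(B)\ge e$, or $e=4$ and $h^0(B-A)>0$.*

*Proof.* (a) Take independent sections $a_1,a_2$ of $A$ and $b_1,\dots,b_e$ of $B$. The matrix of linear forms $(a_ib_j)$ has rank at most one on $X$. It is 1-generic because $X$ is integral. Apply (M).

(b) By (M), some matrix $(m_{ij})$ of linear forms has rank at most one on $X$, and either it has size $2\times e$, or $e=4$ and it is symmetric of size $3\times 3$. The entries of each row, and of each column, are linearly independent, and they remain so on $X$.

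Let $B$ be the greatest common divisor on $X$ of the divisors of the $m_{i1}$, and put $A=H-B$. Then $m_{i1}=a_ib_1$, where $b_1$ is the equation of $B$ and the $a_i\in H^0(A)$ have no common zero in codimension one.

Since the $2\times2$ minors vanish, the rational section $b_j=m_{ij}/a_i$ of $B$ does not depend on $i$. It therefore has no pole in codimension one, and so is regular. Thus $m_{ij}=a_ib_j$. The $a_i$ are linearly independent, and so are the $b_j$.

In the $2\times e$ case this gives $h^0(B)\ge e$. In the symmetric case, $b_i/a_i$ does not depend on $i$. By the same reasoning it is a nonzero regular section of $B-A$. ∎

**Proposition 5.** *Let $X$ be a del Pezzo manifold with $e\ge3$. Then $\beta_{e-1,1}(X)\ne0$. If $X$ is listed in (ii), then $\mu(X)=0$ and $\rho(X)\le n-1$. Otherwise $\mu(X)>0$ and $\rho(X)\ge n$.*

*Proof.* Since $X$ is ACM, its Betti numbers are those of an Artinian reduction $S$ of $R/I$ by linear forms. As $d=e+2$, the Hilbert function of $S$ is $(1,e,1)$. The Koszul complex
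$$\textstyle\bigwedge^eS_1\to\bigwedge^{e-1}S_1\otimes S_1\to\bigwedge^{e-2}S_1\otimes S_2$$
gives $\beta_{e-1,1}(X)\ge e^2-1-\binom e2>0$.

**Suppose $X$ is not listed in (ii).** By (F), $\rho(X)\ge n$, and there is a morphism $X\to\mathbb P^1$ whose general fibre $A$ spans a $\mathbb P^n$. For an elliptic curve take a double cover, for a product take a projection, and for a blown-up plane take the pencil of lines through a blown-up point. The fibre is a pair of points, a conic or a quadric surface, according as $n=1$, $2$ or $3$. Thus $A$ lies on $e$ independent hyperplanes, so $h^0(H-A)\ge e$. Lemma 4(a) gives $\mu(X)>0$.

**Suppose $X$ is listed in (ii).** By the Lefschetz theorem, the linear sections in the list have the same Picard group as $\mathbb G(1,4)$ or $\mathbb P^2\times\mathbb P^2$, respectively. So $\rho=1$ for the Veronese varieties and the quintics, and $\rho=2$ for the other varieties, which have $n\ge3$. In all cases $\rho\le n-1$. Now let $H=A+B$ be a splitting.

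- **The quintics** ($e=3$). Here $\operatorname{Pic}X=\mathbb ZH$, so there is no splitting.

- **$\nu_3(\mathbb P^2)$** ($e=7$). The class $B$ has degree at most $2$ on $\mathbb P^2$, so $h^0(B)\le6<e$.

- **$\nu_2(\mathbb P^3)$ and $\mathrm{Bl}_p\mathbb P^3$** ($e=6$ and $5$). The push-forwards of $A$ and $B$ to $\mathbb P^3$ have positive degrees with sum $2$. Both are therefore plane classes, so $h^0(B)\le4<e$.

- **$\mathbb P^2\times\mathbb P^2$ and its hyperplane section** ($e=4$). An effective class $(a,b)$ has $a,b\ge0$, since the curves contracted by either projection cover $X$. Hence $\{A,B\}=\{(1,0),(0,1)\}$. Then $h^0(B)=3<e$, and $B-A=\pm(1,-1)$ is not effective.

In each case Lemma 4(b) gives $\mu(X)=0$. ∎

## 6. Proof of the Theorem

By (F) and Proposition 5, the varieties listed in (ii) are exactly the del Pezzo manifolds of degree at least $5$ whose Picard number is less than their dimension. So (ii) and (iii) are equivalent.

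These varieties satisfy (i) by Proposition 5, and so do the cones over them by Lemma 1. Hence (ii) implies (i).

Finally, assume (i). By Lemma 1, $e\ge3$, and we may assume that $X$ has empty vertex. Proposition 2 gives $d\le e+2$. By Proposition 3, $X$ is a del Pezzo manifold. By Proposition 5, it is listed in (ii). ∎
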